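\documentclass[fleqn,aps,pre,preprint,nofootinbib,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\mat}[1]{\mathbf{#1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Kh}{\mathcal{K}^{\leftrightarrow}}
\newcommand{\Kv}{\mathcal{K}^{\updownarrow}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\am}{am}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{The Ising model on the open rectangle:\\
Hankel and Toeplitz determinants from a single minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hucht [J. Phys. A: Math. Theor. 54, 375201 (2021)] expressed the partition function of the anisotropic Ising model on the open $L\times M$ rectangle, with even $M$, as a Hankel determinant of order $M/2$ and as the Pfaffian of a skew-symmetric Toeplitz matrix of order $M$. The entries are contour integrals of a ratio of two characteristic polynomials, one for each lattice direction. We give a short proof that starts from the sum over spins and holds at every temperature. When each Jordan--Wigner operator is paired with its mirror image, the transfer matrix conserves particle number, and the partition function becomes one minor of the $L$-th power of an $M\times M$ matrix. A triangular change of basis makes this minor a Hankel determinant, and one element of the resolvent supplies the symbol. No dimers, eigenvectors or elliptic functions are needed.
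\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The solutions of the square lattice Ising model by Onsager and Kaufman \cite{Onsager44,Kaufman49} use translation invariance, and so do the classical treatments of its surfaces \cite{McCoyWu73}. A rectangle with four open sides has no such invariance. Baxter \cite{Baxter17} treated it with spinors and obtained the corner free energy of the ordered phase. Independently, Hucht \cite{HuchtI,HuchtII} used dimers to derive a determinant formula for finite systems, and then its scaling limit. Both calculations first produce the square of the partition function $Z$.

In a third paper \cite{HuchtIII}, Hucht found that $Z$ is a Hankel determinant, or equivalently a Toeplitz Pfaffian, whose symbol treats the two directions alike. His derivation is the only one we know. It takes from \cite{HuchtI} the reduction of the dimer Pfaffian to a block transfer matrix, together with the eigenvectors of that matrix. The eigenvectors are then normalized and rewritten with elliptic functions. A Vandermonde factorization extracts the square root of $Z^2$, the resulting eigenvalue sums are turned into integrals, and identities of Basor and Ehrhardt \cite{BasorEhrhardt02} give the Toeplitz form.

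Here we prove the same result, stated in (\ref{eq:main}), by (i) folding the fermions about the middle of a column, which gives $Z$ itself as a minor, (ii) evaluating this minor in a basis generated by one vector, (iii) solving one linear system with a pair of plane waves, and (iv) changing basis in a skew-symmetric form. No result of \cite{Baxter17,HuchtI,HuchtII,HuchtIII} is assumed. The two appendices are not part of the proof; they recover the eigenvalue sums and the elliptic notation of \cite{HuchtIII}.

Each tool has a history. The fermionic transfer matrix is due to Kaufman \cite{Kaufman49} and to Schultz, Mattis and Lieb \cite{SML64}. Baxter and Hucht both used the mirror symmetry of the column, Hucht to split a $2M\times2M$ matrix into two blocks \cite{HuchtI}. Step (i) applies this symmetry to the operators themselves, and is related to the known decomposition of the XY chain into two Ising chains \cite{PeschelSchotte84}. Steps (ii) and (iii) use the moment determinants and Weyl solutions of the theory of Jacobi matrices \cite{Teschl00}, with plane waves like those in \cite{Baxter17}. Hankel determinants of a spectral measure also give the magnetization of layered Ising models \cite{CHM19}. The identity in step (iv) is known \cite{Gordon71,Stembridge90,BasorEhrhardt02}, and we include a proof.

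\subsection{The model}

Let $L\ge1$ and $M=2N\ge2$. We label the rows by $m\in I\equiv\{1-N,\dots,N\}$, so that the mirror acts as $m\mapsto1-m$. For reduced couplings $\Kh,\Kv>0$, the partition function is
\begin{equation}
Z=\sum_{\sigma=\pm1}\exp\Bigg(\Kh\sum_{\ell=1}^{L-1}\sum_{m\in I}\sigma_{\ell,m}\sigma_{\ell+1,m}
+\Kv\sum_{\ell=1}^{L}\sum_{|m|<N}\sigma_{\ell,m}\sigma_{\ell,m+1}\Bigg).
\end{equation}
We adopt the notation of \cite{HuchtIII},
\begin{equation}
z\equiv\tanh\Kh,\qquad t\equiv\ee^{-2\Kv},\qquad
x^*\equiv\frac{1-x}{1+x},\qquad x_\pm\equiv\frac{x\pm x^{-1}}{2},
\end{equation}
for which
\begin{equation}
x_+-1=-x^*x_-,\qquad x_++1=-\frac{x_-}{x^*},\qquad
(x^*)_-=\frac1{x_-},\qquad (x^*)_+=-\frac{x_+}{x_-}.
\label{eq:dual}
\end{equation}
If $0<x<1$ and the matrix $\mat J$ satisfies $\mat J^2=1$, then comparing eigenvalues gives
\begin{equation}
x^{\mat J}=x_++x_-\mat J=(1-x^*\mat J)(1+x^*\mat J)^{-1}.
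\label{eq:cayley}
\end{equation}

\subsection{Starting point}

On the $2^M$-dimensional space of one column, let $s_m$ multiply by the spin in row $m$ and let $c_m$ flip it. Put
\begin{equation}
X\equiv\sum_{m\in I}c_m,\qquad Y\equiv\sum_{|m|<N}s_ms_{m+1},\qquad
\kappa\equiv2\sinh2\Kh=-\frac2{z_-}.
\end{equation}
The vertical bonds of a column contribute $t^{-Y/2}$. A horizontal bond contributes $\ee^{\Kh}+\ee^{-\Kh}c_m=\kappa^{1/2}z^{-c_m/2}$. The sum over an end column is represented by $2^N|\Omega\rangle$, where the unit vector $|\Omega\rangle$ spans the eigenspace $X=M$. Hence
\begin{equation}
Z=4^N\kappa^{N(L-1)}z^N\langle\Omega|V^L|\Omega\rangle,\qquad
V\equiv z^{-X/4}\,t^{-Y/2}\,z^{-X/4}.
\label{eq:ZV}
\end{equation}

The Jordan--Wigner operators $a_m\equiv s_m\prod_{j<m}c_j$ and $b_m\equiv c_ma_m$ anticommute pairwise and satisfy
\begin{equation}
a_m^\dagger=a_m,\quad b_m^\dagger=-b_m,\quad a_m^2=-b_m^2=1,\quad
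c_m=b_ma_m,\quad s_ms_{m+1}=a_{m+1}b_m.
\end{equation}
We combine $b_m$ with the operator $a_{1-m}$ of the \emph{mirror row},
\begin{equation}
\psi_m^\dagger\equiv\tfrac12(a_{1-m}+b_m),\qquad \psi_m\equiv\tfrac12(a_{1-m}-b_m).
\label{eq:fold}
\end{equation}
These are $M$ canonical fermions, and
\begin{subequations}\label{eq:XY}
\begin{align}
X&=\sum_{m\in I}(\psi_m^\dagger-\psi_m)(\psi_{1-m}^\dagger+\psi_{1-m})
=2\sum_{m\in I}\psi_{1-m}^\dagger\psi_m,\\
Y&=\sum_{|m|<N}(\psi_{-m}^\dagger+\psi_{-m})(\psi_m^\dagger-\psi_m)
=1-2\sum_{|m|<N}\psi_{-m}^\dagger\psi_m.
\end{align}
\end{subequations}
The terms $\psi^\dagger\psi^\dagger$ and $\psi\psi$ have cancelled under $m\mapsto1-m$ in the first line and under $m\mapsto-m$ in the second. Thus $X=2\psi^\dagger\mat A\psi$ and $Y=1-2\psi^\dagger\mat B\psi$, where the symmetric matrices $\mat A$ and $\mat B$ act on the unit vectors $e_m$ of $\mathbb C^I$ by
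\begin{equation}
\mat Ae_m\equiv e_{1-m},\qquad \mat Be_m\equiv e_{-m}\quad(m\neq N),\qquad \mat Be_N\equiv0.
\end{equation}

The column space has dimension $2^M$, so it is the Fock space of these fermions, that is, the exterior algebra of $\mathbb C^I$. There $\exp(\psi^\dagger\mat W\psi)$ applies the matrix $\ee^{\mat W}$ to every factor of a wedge product. Therefore $t^{1/2}V$ applies to every factor the positive definite matrix
\begin{equation}
\mat T\equiv z^{-\mat A/2}\,t^{\mat B}\,z^{-\mat A/2}.
\label{eq:T}
\end{equation}
The vectors $g_j\equiv e_j+e_{1-j}$, $j=1,\dots,N$, are orthogonal and satisfy $\mat Ag_j=g_j$. Their wedge product has $X=2N$, so $|\Omega\rangle=2^{-N/2}g_1\wedge\dots\wedge g_N$ up to a phase. The scalar product of two wedge products is the determinant of the scalar products of their factors. Hence $\langle\Omega|V^L|\Omega\rangle=t^{-L/2}\det[\frac12g_i^\top\mat T^Lg_j]$, and (\ref{eq:ZV}) becomes
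\begin{equation}
Z=Z_1\det\big[-z_-\,g_i^\top\mat T^Lg_j\big]_{i,j=1}^N,\qquad
Z_1\equiv t^{-\frac L2}z^{\frac M2}\Big(-\frac2{z_-}\Big)^{\frac{LM}2}.
\label{eq:minor}
\end{equation}

\subsection{The Onsager dispersion relation}

With $\bm\Pi\equiv e_Ne_N^\top$ we have $t^{\pm\mat B}=t_+\pm t_-\mat B+t^*t_-\bm\Pi$. By (\ref{eq:cayley}), every matrix $\mat W$ satisfies
\begin{equation}
z^{\mp\mat A/2}\,\mat W\,z^{\mp\mat A/2}
=\tfrac12(z_++1)\mat W+\tfrac12(z_+-1)\mat{AWA}\mp\tfrac12z_-(\mat{AW}+\mat{WA}).
\end{equation}
Take $\mat W=t^{\pm\mat B}$, add the two equations and use (\ref{eq:dual}). This gives
\begin{subequations}
\begin{align}
\mat T+\mat T^{-1}&=2t_+z_+-t_-z_-(\mat C-2),\label{eq:TC}\\
\mat C&\equiv2+\mat{AB}+\mat{BA}+\frac{t^*}{z^*}\bm\Pi+t^*z^*\mat A\bm\Pi\mat A.\label{eq:C}
\end{align}
\end{subequations}
Here $\mat{AB}$ is the shift $e_m\mapsto e_{m+1}$, $e_N\mapsto0$, and $\mat{BA}$ is its transpose. So $\mat C$ is tridiagonal with unit off-diagonal entries, and its diagonal entries equal $2$ except at the two ends.

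Equation (\ref{eq:TC}) is a matrix form of Onsager's relation
\begin{equation}
\lambda_++t_-z_-\zeta_+=t_+z_+,\qquad \lambda=\ee^{\gamma},\quad\zeta=\ee^{\ii\varphi}.
\label{eq:curve}
\end{equation}
Indeed, on this curve $\chi\equiv2+2\zeta_+$ is a Laurent polynomial $\chi(\lambda)$, and $\mat C=\chi(\mat T)$.

\section{Rational parametrization}

\subsection{The boundary phases $\omega$ and $\theta$}

The curve (\ref{eq:curve}) covers the $\lambda$-plane twice, and $\zeta\mapsto\zeta^{-1}$ exchanges the sheets. It is irreducible for all couplings, because $\zeta_+^2-1$ has a simple zero at $\lambda=tz$. On it we define the rational functions
\begin{equation}
\ee^{-\theta}\equiv-\zeta^*\,\frac{\lambda-tz}{z\lambda-t},\qquad
\ee^{-\ii\omega}\equiv-\lambda^*\,\frac{\zeta-t^*z^*}{t^*\zeta-z^*},\qquad
E\equiv\ee^{\ii(M\varphi-\omega)}=\zeta^M\ee^{-\ii\omega}.
\label{eq:phases}
\end{equation}
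Appendix \ref{app:ell} checks that $\theta$ and $\omega$ are the Jacobi amplitudes used in \cite{HuchtIII}. The exchange of the two lattice directions,
\begin{equation}
\mathcal S:(L,M;z,t;\lambda,\zeta)\mapsto(M,L;t^*,z^*;\zeta,\lambda),
\end{equation}
preserves the curve by (\ref{eq:dual}), and it interchanges $\ee^{-\theta}$ and $\ee^{-\ii\omega}$.

By irreducibility, an identity between rational functions on the curve need only be checked for large $\lambda$, on the sheet where $\zeta$ is small. There $\ee^{-\ii\omega}\to t^*$ and $E\to0$. We do all calculations in this region, where none of the denominators below vanishes.

\subsection{Plane waves}

On the amplitudes $(\alpha,\beta)$ of a wave $\alpha\zeta^m+\beta\zeta^{-m}$, the reflections $m\mapsto1-m$ and $m\mapsto-m$ act as
\begin{equation}
\mathsf A\equiv\begin{pmatrix}0&\zeta^{-1}\\ \zeta&0\end{pmatrix},\qquad
\mathsf B\equiv\begin{pmatrix}0&1\\1&0\end{pmatrix}.
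\end{equation}
The determinant of $\mathsf R\equiv\lambda z^{\mathsf A}-t^{\mathsf B}$ is $2\lambda(\lambda_++t_-z_-\zeta_+-t_+z_+)$. On the curve we can therefore choose $(\alpha,\beta)\neq0$ with
\begin{equation}
\mathsf R\begin{pmatrix}\alpha\\ \beta\end{pmatrix}
=\begin{pmatrix}\lambda z_+-t_+&\lambda z_-\zeta^{-1}-t_-\\ \lambda z_-\zeta-t_-&\lambda z_+-t_+\end{pmatrix}
\begin{pmatrix}\alpha\\ \beta\end{pmatrix}=0.
\label{eq:null}
\end{equation}
This null vector determines both phases.

To obtain $\omega$, write $(\alpha,\beta)^\top=(1+t^*\mathsf B)(\xi_1,\xi_2)^\top$. By (\ref{eq:cayley}), the vector $\xi$ is annihilated by
\begin{equation}
(1+z^*\mathsf A)\,\mathsf R\,(1+t^*\mathsf B)
=(\lambda-1)(1-t^*z^*\mathsf{AB})+(\lambda+1)(t^*\mathsf B-z^*\mathsf A).
\label{eq:xi}
\end{equation}
Since $\mathsf{AB}=\operatorname{diag}(\zeta^{-1},\zeta)$, the first row of (\ref{eq:xi}) says $\xi_2=-\ee^{-\ii\omega}\xi_1$. Setting $\xi_1=1$, we have
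\begin{equation}
\alpha=1-t^*\ee^{-\ii\omega},\qquad\beta=t^*-\ee^{-\ii\omega}.
\label{eq:ab}
\end{equation}
The second row is the first one with $\zeta\mapsto\zeta^{-1}$ and $\xi_1\leftrightarrow\xi_2$. So a change of sheet inverts $\ee^{-\ii\omega}$. It also changes the sign of $\zeta^*$, and thus
\begin{equation}
\zeta\mapsto\zeta^{-1}:\qquad E\mapsto E^{-1},\qquad\ee^{-\theta}\mapsto-\ee^{-\theta}.
\label{eq:sheet}
\end{equation}

To obtain $\theta$, add the two rows of (\ref{eq:null}),
\begin{equation}
(t-\lambda z_+-\lambda z_-\zeta_+)(\alpha+\beta)=\lambda z_-\zeta_-(\alpha-\beta).
\end{equation}
Eliminating $\zeta_+$ with (\ref{eq:curve}) turns the first bracket into $(\lambda-tz)(\lambda-t/z)/(2t_-)$. As $2\zeta_-=-\chi\zeta^*$, it follows that
\begin{equation}
\frac{\alpha+\beta}{\alpha-\beta}=\frac{t_-z_-z\lambda}{(\lambda-tz)^2}\,\chi\,\ee^{-\theta}.
\label{eq:ratio}
\end{equation}

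\section{Results}

We can now state the theorem. Let $\Gamma$ be a cycle in the $\lambda$-plane that winds once around every eigenvalue of $\mat T$ and zero times around the origin. Let $\mathcal C$ be its lift to both sheets of (\ref{eq:curve}), chosen to avoid the branch points and the poles of the integrands. For example, $\Gamma$ may be the boundary of the annulus $r<|\lambda|<1/r$ with small $r$. Then $\mathcal C$ consists of four loops around the points where $\lambda,\zeta\in\{0,\infty\}$.

\emph{For all $L\ge1$, all even $M\ge2$ and all $\Kh,\Kv>0$,}
\begin{subequations}\label{eq:main}
\begin{equation}
Z=Z_1\det\mat H=Z_1\Pf\hat{\mat T},
\end{equation}
\emph{where $\mat H\equiv[h_{i+j+1}]_{i,j=0}^{M/2-1}$ and $\hat{\mat T}\equiv[\tau_{j-i}]_{i,j=0}^{M-1}$ have the entries}
\begin{equation}
h_n\equiv\frac1{4\pi\ii}\oint_{\mathcal C}F\,\chi^n\,\dd\gamma,\qquad
\tau_n\equiv\frac1{2\pi\ii}\oint_{\mathcal C}F\cot(\tfrac12\varphi)\sin(n\varphi)\,\dd\gamma,
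\label{eq:entries}
\end{equation}
\emph{with $\dd\gamma=\dd\lambda/\lambda$ and the symbol}
\begin{equation}
F\equiv\frac{1-\ee^{L\gamma-\theta}}{1-\ee^{\ii(M\varphi-\omega)}}=\frac1{\mathcal S[F]}.
\label{eq:symbol}
\end{equation}
\end{subequations}
\emph{The denominator of $F$ is the characteristic polynomial of $\mat T$, up to the explicit factor in (\ref{eq:CP}), and the numerator is its image under $\mathcal S$.}

\subsection{Hankelization}

For polynomials $f$ define the linear functional
\begin{equation}
\mathcal L[f(\chi)]\equiv-z_-\,g_1^\top f(\mat C)\,\mat T^Lg_1.
\label{eq:L}
\end{equation}
From (\ref{eq:C}) we read off $\mat Cg_j=g_{j+1}+2g_j+g_{j-1}$ for $1\le j<N$, with $g_0=g_1$. Hence $g_1,\mat Cg_1,\dots,\mat C^{N-1}g_1$ arise from $g_1,\dots,g_N$ by a triangular transformation with unit diagonal, and we may use them in (\ref{eq:minor}). The matrix $\mat C$ is symmetric and commutes with $\mat T$, so
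\begin{equation}
Z=Z_1\det\big[-z_-(\mat C^ig_1)^\top\mat T^L\mat C^jg_1\big]_{i,j=0}^{N-1}
=Z_1\det\big[\mathcal L[\chi^{i+j}]\big]_{i,j=0}^{N-1}.
\label{eq:hankel}
\end{equation}
This is already a Hankel determinant. It remains to write $\mathcal L$ as an integral.

\subsection{Resolvent and characteristic polynomials}

Let $\mat R\equiv\lambda z^{\mat A}-t^{\mat B}=z^{\mat A/2}(\lambda-\mat T)z^{\mat A/2}$. We find the column $\mat R^{-1}e_0$ from the two sequences
\begin{equation}
p_m\equiv\alpha\zeta^m+E\beta\zeta^{-m},\qquad q_m\equiv\beta\zeta^m+E\alpha\zeta^{-m}.
\end{equation}
By (\ref{eq:null}) they satisfy, for all integers $m$,
\begin{equation}
\lambda(z_+p_m+z_-q_{m-1})=t_+p_m+t_-q_m,\qquad
\lambda(z_+q_m+z_-p_{m+1})=t_+q_m+t_-p_m.
\label{eq:rec}
\end{equation}
Define $y\in\mathbb C^I$ by $y_m\equiv p_m$ for $1\le m\le N$ and $y_{-m}\equiv q_m$ for $0\le m<N$. Then (\ref{eq:rec}) says that $(\mat Ry)_m=0$ for $m\neq0,N$. At $m=0$ and $m=N$, the matrix $t^{\mat B}$ multiplies by $t_++t_-$ and by $1=t_++t^*t_-$, respectively. Therefore
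\begin{subequations}
\begin{align}
(\mat Ry)_0&=t_-(p_0-q_0)=t_-(\alpha-\beta)(1-E),\\
(\mat Ry)_N&=t_-(q_N-t^*p_N)=t_-\big[(\beta-t^*\alpha)\zeta^N-E(t^*\beta-\alpha)\zeta^{-N}\big]=0,
\end{align}
\end{subequations}
where the last step uses (\ref{eq:ab}) and $E=\zeta^M\ee^{-\ii\omega}$. Thus $\mat R^{-1}e_0=y/(\mat Ry)_0$. In particular, since $y_0=\beta+E\alpha$,
\begin{equation}
(\mat R^{-1})_{00}=\frac1{2t_-}\left[\frac{\alpha+\beta}{\alpha-\beta}\,\frac{1+E}{1-E}-1\right].
\label{eq:R00}
\end{equation}

The other end of the same column gives the characteristic polynomial. In the order $e_0,e_1,e_{-1},\dots,e_{1-N},e_N$ the matrix $\mat R$ is tridiagonal, and its off-diagonal entries alternate between $\lambda z_-$ and $-t_-$. Cramer's rule gives $(\mat R^{-1})_{N0}=(-t_-z_-\lambda)^N/(t_-\det\mat R)$. By (\ref{eq:ab}) we have $y_N=\zeta^N(1-\ee^{-2\ii\omega})$ and $\alpha-\beta=(1-t^*)(1+\ee^{-\ii\omega})$. As $\det z^{\mat A}=1$,
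\begin{equation}
\det(\lambda-\mat T)=\det\mat R
=(1-t^*)\Big(-\frac{t_-z_-\lambda}{\zeta}\Big)^{\frac M2}\,
\frac{1-\ee^{\ii(M\varphi-\omega)}}{1-\ee^{-\ii\omega}}.
\label{eq:CP}
\end{equation}
This identifies the denominator of $F$. For even $L$, the same formula applied to the rotated lattice identifies the numerator.

\subsection{Contour integral representation}

The functional (\ref{eq:L}) is determined by
\begin{equation}
G(\lambda)\equiv g_1^\top(\lambda-\mat T)^{-1}g_1=z\,g_1^\top\mat R^{-1}g_1.
\end{equation}
Write $\doteq$ for equality up to a Laurent polynomial in $\lambda$. The definition of $\mat R$ gives $zz_-\lambda\,g_1=z\mat Re_0-(\lambda-tz)e_0$. We insert this on both sides of $\mat R^{-1}$ and then use (\ref{eq:R00}) and (\ref{eq:ratio}):
\begin{equation}
G\doteq\frac{(\lambda-tz)^2}{zz_-^2\lambda^2}\,(\mat R^{-1})_{00}
\doteq\frac{\chi\,\ee^{-\theta}}{2z_-\lambda}\,\frac{1+E}{1-E}.
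\label{eq:G}
\end{equation}
On the other hand, (\ref{eq:sheet}) shows that the sum of the symbol over the two sheets is
\begin{equation}
F(\lambda,\zeta)+F(\lambda,\zeta^{-1})
=\frac{1-\lambda^L\ee^{-\theta}}{1-E}+\frac{1+\lambda^L\ee^{-\theta}}{1-E^{-1}}
=1-\lambda^L\ee^{-\theta}\,\frac{1+E}{1-E}.
\label{eq:trace}
\end{equation}
Hence $\chi\,[F(\lambda,\zeta)+F(\lambda,\zeta^{-1})]\doteq-2z_-\lambda^{L+1}G$. Laurent polynomials integrate to zero along $\Gamma$, so for every polynomial $f$,
\begin{equation}
\frac1{4\pi\ii}\oint_{\mathcal C}F\,\chi f(\chi)\,\dd\gamma
=\frac{-z_-}{2\pi\ii}\oint_\Gamma\lambda^Lf(\chi(\lambda))\,G(\lambda)\,\dd\lambda
=\mathcal L[f(\chi)].
\label{eq:Lint}
\end{equation}
The last step is Cauchy's formula for $\mat T$, together with $\mat C=\chi(\mat T)$. In particular $h_n=\mathcal L[\chi^{n-1}]$, and (\ref{eq:hankel}) is the assertion $Z=Z_1\det\mat H$.

\subsection{From Hankel to Toeplitz}

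A Laurent polynomial in $\zeta$ that is invariant under $\zeta\mapsto\zeta^{-1}$ is a polynomial in $\chi$. We can therefore define a skew-symmetric form on Laurent polynomials by
\begin{equation}
\langle f_1,f_2\rangle\equiv\mathcal L\left[\frac{f_1(\zeta^{-1})f_2(\zeta)-f_1(\zeta)f_2(\zeta^{-1})}{\zeta-\zeta^{-1}}\right].
\end{equation}
Since $\chi=2\cot(\frac12\varphi)\sin\varphi$, equation (\ref{eq:Lint}) gives $\langle\zeta^i,\zeta^j\rangle=\tau_{j-i}$. So $\hat{\mat T}$ is the matrix of this form in the basis $\zeta^{1-N},\dots,\zeta^N$.

Reorder the basis as $1,\zeta,\zeta^{-1},\zeta^2,\dots,\zeta^{1-N},\zeta^N$. This permutation is even, because each $\zeta^{-j}$ with $j\ge1$ comes after exactly $2j$ higher powers and there are no other inversions. Then pass to
\begin{equation}
1,\ \zeta,\ \chi,\ \zeta\chi,\ \dots,\ \chi^{N-1},\ \zeta\chi^{N-1},
\end{equation}
which is a triangular transformation with unit diagonal. Neither step changes the Pfaffian. In the new basis,
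\begin{equation}
\langle\chi^i,\chi^j\rangle=\langle\zeta\chi^i,\zeta\chi^j\rangle=0,\qquad
\langle\chi^i,\zeta\chi^j\rangle=h_{i+j+1}.
\end{equation}
Only pairings that match each $\chi^i$ with some $\zeta\chi^{\pi(i)}$ contribute to the Pfaffian, and such a pairing has the sign of the permutation $\pi$. Hence $\Pf\hat{\mat T}=\det\mat H$, which completes the proof of (\ref{eq:main}).

\section{Discussion}

We have derived the Hankel and Toeplitz representations of the open rectangle directly from the spin sum. The mirror symmetry accounts for the order $M/2$ of the determinant, since the open boundary is a half-filled state of the fermions (\ref{eq:fold}). The Hankel form arises because $\mat T+\mat T^{-1}$ generates the filled modes one after another from the central one. The denominator of the symbol is the condition for a wave to satisfy the boundary equations at both $m=0$ and $m=N$. The factor $\lambda^L$ in the numerator comes from the $L$ columns, and $\ee^{-\theta}$ comes from the weight (\ref{eq:ratio}) of that wave in the boundary state. All identities are rational in $\lambda$ and $\zeta$, so the critical point and the ordered phase need no separate treatment.

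Two normalizations should be kept in mind when comparing (\ref{eq:entries}) with the arXiv text of \cite{HuchtIII}. First, the prefactors there are twice ours. They come from a residue sum with one point for each eigenvalue. The contour $\mathcal C$, like the final contour in \cite{HuchtIII}, encloses both points $(\lambda_\mu,\zeta_\mu^{\pm1})$. By (\ref{eq:sheet}), the residues of the term with $\lambda^L$ at these two points are equal, while those of the term $1$ cancel. For this contour the prefactors must therefore be halved. Second, our index order $j-i$ in $\hat{\mat T}$ agrees with the eigenvalue sum for $\hat{\mat T}$ in \cite{HuchtIII}. The integral printed beside that sum has the opposite order, which changes the Pfaffian by $(-1)^{M/2}$. The constant $Z_1$ and the eigenvalue sums of appendix \ref{app:sum} coincide exactly with those of \cite{HuchtIII}. The function called the symbol there is our $F$ times the Jacobian $\dd\gamma/(\ii\,\dd\varphi)$, which presents the integrals as Fourier coefficients in $\varphi$.

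As a check, take $M=2$ and $L=1$. Then $h_1=-z_-(1+t)/z$ and $Z_1=-2t^{-1/2}z/z_-$, so $Z=2(1+t)t^{-1/2}=4\cosh\Kv$, as it must be for a single bond.

\appendix
\renewcommand{\theequation}{\Alph{section}.\arabic{equation}}

\section{The sum over eigenvalues}\label{app:sum}

The matrix $\mat C$ is a Jacobi matrix, so the zeros $\chi_\mu$ of $P(\chi)\equiv\det(\chi-\mat C)$ are simple. Its real unit eigenvectors $x_\mu$ are therefore also eigenvectors of $\mat T$, with eigenvalues $\lambda_\mu$. Put $v\equiv e_1+e_0=g_1$ and $w\equiv e_1-e_0$.

For $j<N$, the vector $\mat C^jv$ is even and $\mat C^jw$ is odd under $\mat A$. Hence $v^\top\mat C^nw=0$ for $n\le M-2$. The vectors $\mat C^{N-1}v$ and $\mat C^{N-1}w$ have components $(1,1)$ and $(1,-1)$ at $m=N,1-N$. Only the two end terms of (\ref{eq:C}) fail to commute with $\mat A$, so
\begin{equation}
v^\top\mat C^{M-1}w=\frac{t^*}{z^*}-t^*z^*=-\frac{2t^*}{z_-}.
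\end{equation}
The function $P(\chi)\,v^\top(\chi-\mat C)^{-1}w$ is a polynomial, and its expansion at infinity shows that it equals this constant. Taking residues,
\begin{equation}
(v^\top x_\mu)(w^\top x_\mu)=-\frac{2t^*}{z_-P'(\chi_\mu)}\neq0.
\label{eq:vw}
\end{equation}

Next, $t^{\mat B}e_0=te_0$ means $\mat Tz^{\mat A/2}e_0=tz^{-\mat A/2}e_0$. With $2e_0=v-w$ this reads $(z\mat T-t)v=(\mat T-tz)w$, and so
\begin{equation}
(z\lambda_\mu-t)\,v^\top x_\mu=(\lambda_\mu-tz)\,w^\top x_\mu.
\end{equation}
Here $z\lambda_\mu\neq t$, since otherwise (\ref{eq:vw}) would also force $\lambda_\mu=tz$ and thus $z=1$. The last two equations give $(v^\top x_\mu)^2$, and (\ref{eq:L}) becomes
\begin{equation}
\mathcal L[f(\chi)]=\sum_{\mu=1}^M2t^*\,\frac{\lambda_\mu-tz}{z\lambda_\mu-t}\,
\frac{\lambda_\mu^L\,f(\chi_\mu)}{P'(\chi_\mu)}.
\end{equation}
By (\ref{eq:phases}), the first fraction equals $-\ii\cot(\frac12\varphi_\mu)\,\ee^{-\theta_\mu}$. The choices $f=\chi^{n-1}$ and $f=\sin(n\varphi)/\sin\varphi$ then give the eigenvalue sums of \cite{HuchtIII} for $h_n$ and $\tau_n$.

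\section{Elliptic form of the boundary phases}\label{app:ell}

Away from the critical point, reference \cite{HuchtIII} uses Jacobi functions of modulus $k=t_-/z_-$. With $\tilde u\equiv\frac12\ii K'-u$, it sets $t^*=\ee^{\ii\am2\eta}$, $z=\ee^{\ii\am2\tilde\eta}$ and
\begin{equation}
\lambda=\frac1{k\sn(u+\eta)\sn(u-\eta)},\quad
\zeta=\frac{\sn(u+\eta)}{\sn(u-\eta)},\quad
\omega=\am2u,\quad\theta=\ii\am2\tilde u.
\label{eq:ell}
\end{equation}
We verify that these phases agree with (\ref{eq:phases}). The standard shift and duplication formulas \cite[ch.~22]{DLMF} give
\begin{equation}
\ee^{\ii\am2\tilde u}=\frac{1-\dn2u}{\ii k\sn2u}=\frac{k\sn u\cn u}{\ii\dn u},\qquad
\tan(\tfrac12\am2u)=\frac{\sn u\dn u}{\cn u}.
\label{eq:am}
\end{equation}
At $u=\eta$ they yield $z=k\sn\eta\cn\eta/(\ii\dn\eta)$ and $t=\sn\eta\dn\eta/(\ii\cn\eta)$. The addition formula for $\sn$ gives
\begin{equation}
\zeta^*=-\frac{\sn\eta\cn u\dn u}{\sn u\cn\eta\dn\eta},\qquad
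\lambda=\frac{1-k^2\sn^2u\sn^2\eta}{k(\sn^2u-\sn^2\eta)}.
\end{equation}
Using $tz=-k\sn^2\eta$ and $t/z=\dn^2\eta/(k\cn^2\eta)$, we obtain
\begin{equation}
\lambda-tz=\frac{1-k^2\sn^4\eta}{k(\sn^2u-\sn^2\eta)},\qquad
\lambda-\frac tz=(\lambda-tz)\,\frac{\cn^2u}{\cn^2\eta}.
\end{equation}
Consequently
\begin{equation}
-\zeta^*\,\frac{\lambda-tz}{z\lambda-t}=\frac{\ii\dn u}{k\sn u\cn u}=\ee^{-\ii\am2\tilde u},
\end{equation}
which is the claim for $\theta$. Finally, $\sn(\ii K'-x)=-1/(k\sn x)$ shows that the substitution $(u,\eta)\mapsto(\tilde u,\tilde\eta)$ in (\ref{eq:ell}) interchanges $\lambda$ and $\zeta$. It also interchanges $z$ with $t^*$, and $\theta$ with $\ii\omega$. The claim for $\omega$ follows.

\end{document}
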